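\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}

\title{On $p$-isogenies over real quadratic fields: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a real quadratic field whose class group has exponent at most $3$. A theorem of Michaud-Jacobs restricts the primes $p$ for which an elliptic curve over $K$, semistable above $p$, can have a $K$-rational $p$-isogeny. Its proof combines several machine computations. In this paper we give a proof that can be checked by hand. The auxiliary prime $2$ disposes of all but seven of the primes to be excluded, and short arguments deal with these seven.
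\end{abstract}

\section{Introduction}

Mazur \cite{Maz78} determined the primes that occur as degrees of rational isogenies of elliptic curves over $\Q$. Over a quadratic field the problem is much harder, but it becomes accessible for curves that are semistable at the primes dividing the degree of the isogeny. This is also the case that arises for Frey curves. Our aim is to give a simpler proof of the following result.

\begin{mainthm}[Michaud-Jacobs, {\cite[Theorem~1]{MJ}}]\label{main}
Let $K$ be a real quadratic field with fundamental unit $\epsilon$, whose class group has exponent $n\le 3$. Let $p$ be a prime. Suppose that some elliptic curve $E/K$ has a $K$-rational $p$-isogeny and is semistable at every prime of $K$ above $p$. Then at least one of the following holds:
\begin{itemize}
\item $p$ ramifies in $K$;
\item $p\in\{2,3,5,7,11,13,17,19,37\}$;
\item $p$ splits in $K$ and divides $\mathrm{Norm}_{K/\Q}(\epsilon^{12}-1)$.
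\end{itemize}
\end{mainthm}

The proof in \cite{MJ} rests on three machine computations. These are the verification of a formal immersion criterion by Banwait and Derickx \cite{BD1}, a sieve with the eight auxiliary primes up to $19$, and Box's determination of the exceptional quadratic points on $X_0(73)$ by symmetric Chabauty and the Mordell--Weil sieve \cite{Box}. It also needs a separate result for conjugate points that reduce to different cusps. Banwait and Derickx \cite[Theorem~1.4]{BD2} have since classified the degrees of isogenies of signature $(0,0)$ over all quadratic fields. Their theorem, which we do not reprove, makes no assumption on the class group. It again relies on a computer sieve and on classifications of quadratic points.

We use none of these results. The deep inputs that remain, both of which also underlie the earlier proofs, are Mazur's work on $J_0(p)$ \cite{Maz77} and the finiteness of the Mordell--Weil group of the winding quotient \cite{KL,Mer}. The only tabulated data we need are five rows of the table in \cite{Maz77} and the first nine coefficients of the newforms of level $73$.

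There are two new steps. First, we show for every $p\ge43$ that a non-cuspidal quadratic point on $X_0(p)$ and its conjugate cannot reduce to the same cusp in characteristic $2$ (Proposition~\ref{cusp}). This was known by computation for $p\le2357$, and was expected in general \cite[Proposition~4.11 and the discussion after it]{MJ}. There are so few traces of Frobenius in characteristic $2$ that, among the primes $p\ge 43$, only $73$, $109$ and $409$ then survive. Second, we rule out $p=73$ with a single quadratic identity between cusp forms.

The framework is due to others. The analysis of the isogeny character comes from \cite{Maz78,Mom,Dav,FS}, and the idea of using both primes above an auxiliary prime together is taken from \cite{BD2}. Proposition~\ref{cusp} follows the method of Mazur and Kamienny \cite{Kam}, written with $\ell$-adic integrals as in \cite{Sik}. Proving independence of Hecke operators by intersecting modular symbols is the method of Merel \cite{Mer} and Oesterl\'e (see \cite{DKSS}). The use of the component group at $p$ goes back to \cite{Maz77}, and applying $1-w_p$ to reach the cuspidal subgroup is a familiar device in work on quadratic points, for instance \cite{NV}.

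The paper is organised as follows. Section~2 attaches a character of the class group to the isogeny. Section~3 concerns reduction to the cusps. In Section~4 we eliminate the unwanted primes and prove Theorem~\ref{main}.

\section{Isogeny characters}

Let $K$, $E$ and $p$ be a counterexample to Theorem~\ref{main}. In particular $p$ is unramified in $K$, and either $p\in\{23,29,31,41\}$ or $p\ge43$. Let $\tau$ generate $\mathrm{Gal}(K/\Q)$.

We write $X=X_0(p)$, with Jacobian $J$, cusps $0$ and $\infty$, and Atkin--Lehner involution $w$. We use the Deligne--Rapoport model of $X$ over $\Z$ (see \cite[II.1]{Maz77}). It is smooth away from $p$, and it is regular if $p\equiv1\pmod{12}$. Its fibre at $p$ has two components $C_0\ni0$ and $C_\infty\ni\infty$, which cross at the supersingular points and are exchanged by $w$.

Let $V$ be the kernel of the isogeny, and let $x\in X(K)$ be the point defined by $(E,V)$. The \textbf{isogeny character} $\lambda\colon\mathrm{Gal}(\overline K/K)\to\F_p^\times$ gives the Galois action on $V$. Passing to the dual isogeny replaces $x$ by $w(x)$ and $\lambda$ by $\chi\lambda^{-1}$, where $\chi$ is the mod $p$ cyclotomic character. Put $\mu=\lambda^{12}$. The following local facts are standard.

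\begin{lemma}\label{local}
Let $\fl\nmid p$ be a prime of $K$ of norm $n_\fl$, and let $\fp\mid p$. The character $\mu$ is unramified at $\fl$. Write $\mu(\fl)$ for its value at Frobenius.
\begin{enumerate}
\item[(i)] If $E$ has potentially good reduction at $\fl$, then $\mu(\fl)=\zeta^{12}$, where $\zeta\in\F_p$ is a root of $Y^2-tY+n_\fl$ for an integer $t$ with $t^2\le4n_\fl$.
\item[(ii)] Otherwise $x$ reduces to a cusp modulo $\fl$. We have $\mu(\fl)=1$ if this cusp is $0$, and $\mu(\fl)=n_\fl^{12}$ if it is $\infty$.
\item[(iii)] On inertia at $\fp$ we have $\lambda=1$ or $\lambda=\chi$. Modulo $\fp$ the point $x$ is not supersingular. It lies on $C_0$ in the first case and on $C_\infty$ in the second.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), inertia acts on $E[p]$ through automorphisms of the reduced curve, and these have order dividing $12$. Any Frobenius element has a characteristic polynomial of the stated form \cite[Theorems~2 and~3]{ST}.

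In case (ii), $E$ is locally a quadratic twist of a Tate curve. If $V$ corresponds to the group of $p$th roots of unity, then the cusp is $\infty$ and $\lambda^2=\chi^2$ locally. If not, the cusp is $0$ and $\lambda^2=1$ locally.

For (iii), since $\fp$ is unramified, good supersingular reduction would make $E[p]$ irreducible \cite[\S1.11]{Ser}. So the reduction is ordinary or multiplicative, and the formal group cuts out a line $W\subset E[p]$. Inertia acts by $\chi$ on $W$ and trivially on $E[p]/W$. The point $x$ reduces to $C_\infty$ if $V=W$, and to $C_0$ otherwise.
\end{proof}

\begin{proposition}\label{unram}
One of $\lambda$ and $\chi\lambda^{-1}$ is unramified at all primes above $p$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma~\ref{local}(iii), $p$ splits as $\fp\fp^\tau$, with $\lambda=\chi$ on inertia at $\fp$ and $\lambda$ unramified at $\fp^\tau$. Then $\mu$ is unramified at every place other than $\fp$, including the real places, as it is a square. By Artin reciprocity, its local component at $\fp$ is trivial on $\epsilon$. On the units of $K_\fp=\Q_p$ this component is $y\mapsto y^{-12}\bmod p$. Hence $p\mid\mathrm{Norm}_{K/\Q}(\epsilon^{12}-1)$, and we do not have a counterexample.
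\end{proof}

Dualising if necessary, we assume from now on that $\lambda$ is unramified above $p$. This has two consequences:
\begin{itemize}
\item $\mu$ is a character of the class group of $K$, so $\mu^n=1$;
\item modulo any prime above $p$, both $x$ and $x^\tau$ lie on $C_0\setminus C_\infty$.
\end{itemize}

\section{Primes of potentially multiplicative reduction}

We call $(\ell,p)$ an \textbf{auxiliary pair} if $\ell=2$ and $p\ge43$, or if $\ell=5$ and $p\in\{109,409\}$. For such a pair we show that $x$ and $x^\tau$ cannot meet at a cusp in characteristic $\ell$. The arguments of this section apply to any non-cuspidal point over any quadratic field.

\subsection{Two modular symbols}

Let $H=H_1(X(\mathbb C),\Z)$, with intersection pairing $\bullet$, and let $\T$ be the Hecke algebra. Let $e$ be the modular symbol $\{0,\infty\}\in H\otimes\Q$, and put $M=\T e$. As $X$ has only two cusps, $M\subset H+\Z e$. The order of $e$ modulo $H$ is the order of $(0)-(\infty)$ in $J$, which is the numerator $N$ of $(p-1)/12$ \cite[II.11]{Maz77}.

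For an integer $k$ prime to $p$, the symbol $[k]=\{0,1/k\}\in H$ depends only on $k$ modulo $p$, so we may take $k\in\F_p^\times$. Define
\[ u=[2],\qquad v=[4]+[-4]. \]
The operator $T_2$ is the sum of the maps $z\mapsto 2z$, $z/2$, $(z+1)/2$. Thus $T_2e=2e+\{\frac12,\infty\}$ and $T_2u=\{0,1\}+\{0,\frac14\}+\{\frac12,\frac34\}$, which gives
\begin{equation}\label{uv}
u=(3-T_2)e,\qquad v=(1+T_2)u.
\end{equation}
In particular $u,v\in M$.

Represent $\F_p^\times$ by $1,\dots,p-1$, placed in order around a circle. Put $k_*=-1/k\in\F_p^\times$, and attach to $k$ the chord from $k$ to $k_*$. Merel's \emph{lemme des cordes} \cite{Mer} states that if the chords of $k$ and $m$ have no common endpoint, then $[k]\bullet[m]$ is $\pm1$ when they cross and $0$ when they do not. (The two loops meet only at the cusp $0$, and the endpoints of the chords are the directions in which they leave it and return.)

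Call $k$ \emph{generic} if $k$ and $k_*$ both lie strictly between $4$ and $p-4$. Let $\delta_j(k)$ be $1$ if $jp/4$ lies between $k$ and $k_*$, and $0$ otherwise. We have $2_*=(p-1)/2$, while $4_*$ and $(-4)_*$ are, in some order, the integers nearest to $p/4$ and $3p/4$. So for generic $k$,
\begin{equation}\label{chord}
u\bullet[k]=\pm\delta_2(k),\qquad v\bullet[k]=\pm\delta_1(k)\pm\delta_3(k).
\end{equation}
The next lemma accounts for the denominator of $e$.

\begin{lemma}\label{parity}
Let $y\in H\cap2M$. Either $y\in2H$, or $p\equiv1\pmod8$ and $(-1)^{y\bullet[k]}=\left(\frac kp\right)$ for all $k\in\F_p^\times$.
\end{lemma}

\begin{proof}
If $y\notin2H$, then $y/2$ has order $2$ in the cyclic group $(H+\Z e)/H$. So $N$ is even, which means that $p\equiv1\pmod8$. As a point of $J(\mathbb C)=(H\otimes\mathbb R)/H$, the element $y/2$ is then the class of $\frac{p-1}8\big((0)-(\infty)\big)$. Twice this divisor is the divisor of $h^2$, where $h=\eta(z)^3/\eta(pz)^3$. Hence $c\mapsto(-1)^{y\bullet c}$ is the monodromy character of $h$.

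By the transformation law for eta quotients \cite[Theorem~1.64]{Ono}, we have $h(\gamma z)=\left(\frac dp\right)h(z)$ for $\gamma\in\Gamma_0(p)$ with lower right entry $d$. Finally, $[k]=\{0,\gamma0\}$ for some $\gamma$ with $d=k$.
\end{proof}

\begin{lemma}\label{indep}
If $(\ell,p)$ is an auxiliary pair, then $u$ and $v$ are linearly independent in $M/\ell M$.
\end{lemma}

\begin{proof}
If $u\in\ell M$ then $v\in\ell M$, by \eqref{uv}. So it is enough to show that $v+cu\notin\ell M$ for every integer $c$.

Suppose that $\ell=5$. Take $(k,k_*)=(7,31)$ if $p=109$, and $(18,159)$ if $p=409$. Then $4<k<p/4<k_*<p/2$, so $(v+cu)\bullet[k]=\pm1$ by \eqref{chord}. As $5\nmid N$, it follows that $v+cu\notin5M$.

Suppose that $\ell=2$. We first consider $v$. The table gives integers with $kk'\equiv\pm1\pmod p$ and $4<k<p/4<k'<p/2$. The only exceptions are $p=59$ and $67$, for which we use $(k,k')=(8,22)$ and $(8,25)$ instead.
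\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}
\hline
p\bmod9&\pm1&\pm2&\pm4\\ \hline
k&2(p\mp1)/9&9&18\\
k'&(p-9)/2&(4p\pm1)/9&(7p\mp1)/18\\ \hline
\end{array}
\]
Since $k_*$ is $k'$ or $p-k'$, the number $v\bullet[k]$ is odd by \eqref{chord}. If $p\equiv1\pmod8$, then $-1$ and $2$ are squares modulo $p$, and therefore so is $k$. Lemma~\ref{parity} shows that $v\notin2M$.

We now consider $u+v$. Write $\overline m$ for the least positive residue of $m$ modulo $p$. For generic $k$, \eqref{chord} gives
\[ (u+v)\bullet[k]\equiv\lfloor4k/p\rfloor+\lfloor4k_*/p\rfloor\equiv\overline{4k}+\overline{4k_*}\pmod2. \]
The residues $k=10$ and $k=5/2$ are generic because $p>41$. The two values of $\overline{4k}$ are $40$ and $10$. The two values of $4k_*$ are the distinct residues $-2/5$ and $-8/5$. Their sum is $-2$, so their least positive representatives add up to $p-2$. Hence $(u+v)\bullet([10]+[5/2])$ is odd. Since $10\cdot\frac52$ is a square, Lemma~\ref{parity} shows that $u+v\notin2M$.
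\end{proof}

\subsection{Reduction to a cusp}

Let $I\subset\T$ be the annihilator of $e$. The winding quotient $J_e=J/IJ$ has finitely many rational points, by the theorem of Kolyvagin and Logachev (\cite{KL}, \cite[Proposition~1]{Mer}). Its differentials correspond to the cusp forms killed by $I$. Under the perfect pairing $(T,f)\mapsto a_1(Tf)$ between $\T\otimes\Q$ and the rational cusp forms of weight $2$, these forms make up the orthogonal complement of $I$.

\begin{proposition}\label{cusp}
Let $(\ell,p)$ be an auxiliary pair and let $\fl\mid\ell$. Then $x$ and $x^\tau$ do not reduce to the same cusp modulo $\fl$.
\end{proposition}

\begin{proof}
Suppose they do. After applying $w$ if necessary, the cusp is $\infty$. The variable $q$ is a formal parameter along $\infty$. Let $z_1,z_2$ be its values at the two points. They are non-zero elements of the maximal ideal of $K_\fl$, with sum and product in $\Q_\ell$. So we may write
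\[ (1-z_1Y)(1-z_2Y)=1-\ell^m(aY+bY^2), \]
with $m\ge1$ and $a,b\in\Z_\ell$ not both divisible by $\ell$. Put $c_r=(z_1^r+z_2^r)/r$, which tends to $0$ in $\Q_\ell$.

Let $f=\sum a_rq^r$ be a rational cusp form killed by $I$. The divisor $x+x^\tau-2(\infty)$ has torsion image in $J_e$, so the $\ell$-adic integral of $f\,dq/q$ over it vanishes. That is, $\sum c_ra_r=0$. By duality $\sum c_rT_r\in I\otimes\Q_\ell$, and so
\begin{equation}\label{rel}
\sum_{r\ge1}\ell^{-m}c_r\,T_re=0.
\end{equation}
On the other hand, taking logarithms gives
\[ \sum_{r\ge1}\ell^{-m}c_rY^r=\sum_{j\ge1}\frac{\ell^{m(j-1)}}j(aY+bY^2)^j. \]
The terms with $j\ge2$ are divisible by $\ell$, except for the term $j=2$ when $\ell^m=2$.

If $\ell^m\ne2$, then \eqref{rel} reduces to $(a+bT_2)e=0$ in $M/\ell M$. If $\ell^m=2$, then since $T_4=T_2^2-2$ it reduces to
\[ 0=(a+bT_2+aT_2+bT_4)e=(a+bT_2)(1+T_2)e. \]
In both cases \eqref{uv} gives $(a+bT_2)u=0$ in $M/\ell M$. This says that $(a-b)u+bv=0$, contradicting Lemma~\ref{indep}.
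\end{proof}

\section{Eliminating primes}

\subsection{The auxiliary primes $2$ and $5$}

The hypothesis $n\le3$ enters only through the following lemma.

\begin{lemma}\label{dich}
Let $(\ell,p)$ be an auxiliary pair. One of the following holds:
\begin{enumerate}
\item[(A)] $\zeta+\ell^2/\zeta=t$ in $\F_p$, for some $\zeta\in\F_p$ with $\zeta^{12}=1$ and some integer $t$ with $|t|\le2\ell$;
\item[(B)] $p\equiv1\pmod9$ and $p\mid\ell^{36}-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fl\mid\ell$. Since $\mu$ is trivial on the principal ideal $(\ell)$, we have $\mu(\fl)\mu(\fl^\tau)=1$, and $\mu(\fl)=1$ if $\ell$ is inert. As $n\le3$, either $\mu(\fl)=\mu(\fl^\tau)=\pm1$, or $\ell$ splits and $\mu(\fl),\mu(\fl^\tau)$ are the two elements of order $3$ in $\F_p^\times$.

\emph{Suppose that $\mu(\fl)=\pm1$.} We prove (A). Assume first that $E$ has potentially good reduction at some prime above $\ell$, say $\fl$, and take $(\zeta,t)$ from Lemma~\ref{local}(i). If $n_\fl=\ell^2$, this pair satisfies (A). If $n_\fl=\ell$, the pair $(\zeta^2,t^2-2\ell)$ does. If there is no such prime, then by Proposition~\ref{cusp} the prime $\ell$ splits and $x$ reduces to different cusps at $\fl$ and $\fl^\tau$. Lemma~\ref{local}(ii) gives $\ell^{12}=\mu(\fl)\mu(\fl^\tau)=1$, and $(\zeta,t)=(\ell,2\ell)$ satisfies (A).

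\emph{Suppose that $\mu(\fl)$ has order $3$.} We prove (B). As $\mu(\fl)$ is a twelfth power, $p\equiv1\pmod9$. So $\ell=2$ or $(\ell,p)=(5,109)$. We claim that $\mu(\fl)$ and $\mu(\fl^\tau)$ lie in
\[ \{\pm\ell^6,\ \ell^{12},\ \beta_1^{12},\ \beta_2^{12}\}, \]
where $\beta_1,\beta_2\in\overline\F_p$ are the roots of $Y^2-Y+2$ if $\ell=2$, and are $2\pm\sqrt{-1}$ if $\ell=5$. This is clear in case (ii) of Lemma~\ref{local}, as the value $1$ is excluded. In case (i), $t=0$ gives $\zeta^{12}=\ell^6$, and the other traces behave as follows.
\begin{itemize}
\item Let $\ell=2$. If $t=\pm1$ then $\zeta=\pm\beta_j$. If $t=\pm2$ then $\zeta^4=-4$.
\item Let $\ell=5$. If $t=\pm2$ or $\pm4$ then $\zeta^4=\beta_j^4$. The traces $\pm1$ and $\pm3$ do not occur, since $-19$ and $-11$ are not squares modulo $109$.
\end{itemize}
This proves the claim. If one of the two values is $\pm\ell^6$ or $\ell^{12}$, then $\ell^{36}=1$ in $\F_p$. Otherwise, being distinct, they are $\beta_1^{12}$ and $\beta_2^{12}$. Their product $\ell^{12}$ is then equal to $1$.
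\end{proof}

\begin{proposition}\label{large}
If $p\ge43$, then $p=73$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{dich} with $\ell=2$. In case (B), $p$ divides
\[ 2^{36}-1=3^3\cdot5\cdot7\cdot13\cdot19\cdot37\cdot73\cdot109. \]
In case (A), put $s=t^3-12t$, so that $|s|\in\{0,9,11,16\}$. In $\F_p$ we have $s=\zeta^3+64\zeta^{-3}$ and $\zeta^6=\pm1$, so $s^2=65^2$ or $-63^2$. The numbers $65\pm s$ are $49,54,56,65,74,76,81$, and none has a prime factor above $37$. The numbers $63^2+s^2$ are
\[ 63^2,\qquad 2\cdot45^2,\qquad 10\cdot409,\qquad 65^2. \]
Hence $p\in\{73,109,409\}$.

For $p=109$ and $409$ we apply the lemma with $\ell=5$. Case (B) fails because $409\not\equiv1\pmod9$ and $5^{36}\equiv63\pmod{109}$. The table lists $\zeta+25/\zeta$ for $\zeta=\xi^j$, where $\xi$ is a primitive twelfth root of unity modulo $p$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|cccccc|}
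\hline
p&\xi&j=0&1&2&3&4&5\\ \hline
109&8&26&52&15&29&-11&-23\\
409&49&26&-59&70&160&44&-190\\ \hline
\end{array}
\]
The other six values are the negatives of these. None is congruent to an integer in $[-10,10]$, so case (A) fails too.
\end{proof}

\subsection{The five remaining primes}

Let $p\in\{23,29,31,41,73\}$. We use the following results of Mazur.
\begin{itemize}
\item The group $J(\Q)_{\mathrm{tors}}$ is generated by $(0)-(\infty)$, and it injects into the component group of the N\'eron model of $J$ at $p$ \cite[Theorem~1 and Appendix]{Maz77}.
\item The group $J(\Q)$ is finite for $p=23,29,31,41$, and $(1-w)J(\Q)$ is finite for $p=73$ \cite[Theorem~4 and the table in the Introduction]{Maz77}.
\end{itemize}
We also use Ogg's theorem \cite{Ogg}: for the first four primes $X$ is hyperelliptic, with hyperelliptic involution $w$, while the genus $5$ curve $X_0(73)$ is not hyperelliptic.

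Put $D=x+x^\tau-2(0)$. By Section~2, the support of $D$ reduces into $C_0\setminus C_\infty$. So $D$ has degree $0$ on every component of the fibre at $p$ of the minimal resolution of our model, and the same is true of $wD$. Their classes therefore reduce into the identity component of the N\'eron model. The two results of Mazur now give
\begin{equation}\label{princ}
D\sim0\quad\text{if }p\le41,\qquad\qquad D-wD\sim0\quad\text{if }p=73.
\end{equation}

\begin{proposition}\label{small}
We have $p\notin\{23,29,31,41\}$.
\end{proposition}

\begin{proof}
Otherwise $x+x^\tau\sim2(0)$ by \eqref{princ}. As $x$ is not a cusp, the divisor $2(0)$ moves in a pencil, and so $0$ is fixed by the hyperelliptic involution. But $w(0)=\infty$.
\end{proof}

For $p=73$ we identify cusp forms of weight $2$ with differentials on $X$, and use the following basis, given modulo $q^{10}$:
\begin{align*}
f_1&=q-3q^3-3q^4+q^6-3q^7+3q^8+5q^9,\\
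f_2&=q^2-q^3-3q^4+q^5+4q^8+3q^9,\\
F_1&=q+q^3-q^4+2q^5-q^6+q^7-q^8-q^9,\\
F_2&=q^2-q^3+q^4-q^5-q^9,\\
F_3&=q^4-q^5-q^6-q^7+2q^8+q^9.
\end{align*}
In this basis the newforms of level $73$ \cite[space 73.2.a]{LMFDB} are $f_1+\alpha f_2$ with $\alpha^2+3\alpha+1=0$, the form $F_1+F_2-F_3$, and $F_1+\beta F_2+2F_3$ with $\beta^2-\beta-3=0$. The involution $w$ fixes the $f_i$ and negates the $F_i$.

\begin{lemma}\label{identity}
Let $P(y,z)=2y^2-5yz+4z^2$. Then
\[ P(F_1,F_2)-P(f_1,f_2)=4\,(4F_2^2-F_2F_3+2F_3^2). \]
\end{lemma}

\begin{proof}
Both sides expand as
\[ 4\,(4q^4-8q^5+11q^6-14q^7+13q^8-10q^9-q^{10})+O(q^{11}). \]
Their difference is thus a holomorphic quadratic differential vanishing to order at least $9$ at $\infty$. It is $w$-invariant, so it also vanishes to order at least $9$ at $0$. A non-zero holomorphic quadratic differential in genus $5$ has only $16$ zeros.
\end{proof}

\begin{proposition}\label{p73}
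We have $p\ne73$.
\end{proposition}

\begin{proof}
Suppose that $p=73$. By \eqref{princ} there is a function $g\in\Q(X)$ with
\[ \mathrm{div}(g)=D-wD=x+x^\tau+2(\infty)-w(x)-w(x^\tau)-2(0). \]
There is no cancellation, because $x,x^\tau$ and $w(x),w(x^\tau)$ reduce to different components at $p$. So $g$ has degree $4$, with $g(x)=0$ and $g=O(q^2)$.

We first normalise $g$. Our model of $X$ is regular, and $D-wD$ has degree $0$ on each component of each fibre. The vertical part of the divisor of $g$ is therefore a combination of whole fibres, and we scale $g$ to make it zero. The constant $g\cdot w^*g$ is then a unit of $\Z$. Let $R\in X(\mathbb R)$ be the image of $i/\sqrt{73}$, a fixed point of $w$. The constant equals $g(R)^2$, so it is $1$. After a change of sign we have
\[ w^*g=1/g,\qquad g(R)=1. \]
The $j$-invariant of $R$ has degree $4$ over $\Q$, since $\Q(\sqrt{-73})$ has class number $4$. So the conjugates of $R$ account for all four zeros of $g-1$. These zeros are therefore simple and fixed by $w$.

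Now put $\psi=(1+g)/(1-g)$. Then $w^*\psi=-\psi$, $\psi(x)=1$, and
\[ \psi=1+\psi_2q^2+\psi_3q^3+\cdots. \]
The poles of $\psi$ are simple and lie at fixed points of $w$, where every $w$-invariant holomorphic differential vanishes. Hence $\psi f_1$ and $\psi f_2$ are holomorphic and lie in the span of $F_1,F_2,F_3$. Their expansions begin
\begin{align*}
\psi f_1&=q+(\psi_2-3)q^3+(\psi_3-3)q^4+\cdots,\\
\psi f_2&=q^2-q^3+(\psi_2-3)q^4+(\psi_3-\psi_2+1)q^5+\cdots.
\end{align*}
The first line forces $\psi_2=4$. The second then gives $\psi f_2=F_2$ and $\psi_3=2$. Returning to the first, we find that $\psi f_1=F_1$.

Consider the image $(f_1:f_2:F_1:F_2:F_3)\in\mathbb P^4(K)$ of $x$ under the canonical embedding. As $\psi(x)=1$, it satisfies $F_1=f_1$ and $F_2=f_2$. By Lemma~\ref{identity} it also satisfies
\[ 4F_2^2-F_2F_3+2F_3^2=0. \]
This form has discriminant $-31$ and $K$ is real, so $F_2=F_3=0$. The image of $x$ is therefore $(1:0:1:0:0)$, which is the image of $\infty$. This is a contradiction, as $x$ is not a cusp.
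\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In a counterexample we would have $p\in\{23,29,31,41\}$ or $p\ge43$. Proposition~\ref{small} excludes the first possibility. Propositions~\ref{large} and~\ref{p73} exclude the second.
\end{proof}

\begin{remark}
The assumption that $K$ is real is essential for $p=73$. Box \cite{Box} found exceptional points on $X_0(73)$ over $\Q(\sqrt{-31})$, and $73$ does occur in the list of \cite[Theorem~1.4]{BD2}. The discriminant in the last step of the proof of Proposition~\ref{p73} recovers this field.
\end{remark}

\end{document}
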